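\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\parskip \medskipamount

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{The Graham--Pollak Problem in Odd Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f_r(n)$ be the least number of complete $r$-partite $r$-graphs that partition the complete $r$-graph on $n$ vertices. An easy construction gives $f_r(n)\le (1+o(1))\binom{n}{\lfloor r/2\rfloor}$. This is asymptotically sharp for $r=2$ and $r=3$, but not for even $r\ge4$. For odd $r$ it was known not to be sharp once $r\ge 65$.

We show that it is not sharp for any odd $r\ge 7$, so that $r=5$ is the only uniformity left undecided. For every odd $r\ge7$ our upper bound is within a factor of $2r$ of the known lower bound, whereas the previous gap was exponential in $r$.

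To reach $r=7$ we need to make a saving on a factor $K_n^{(3)}$, even though the easy construction is optimal for $K_n^{(3)}$ on its own. This saving comes from an identity based on a $1$-factorisation of $K_6$.
\end{abstract}

\section{Introduction}

The \emph{partition number} $f_r(n)$ of the complete $r$-graph $K_n^{(r)}$ is the least number of complete $r$-partite $r$-graphs whose edge sets partition the $r$-subsets of an $n$-set. Graham and Pollak~\cite{graham} proved that $f_2(n)=n-1$, and Alon~\cite{alon} proved that $f_3(n)=n-2$. For larger $r$, write $s=\lfloor r/2\rfloor$ and
$$c_r=\limsup_{n\to\infty} f_r(n)\Big/\binom ns .$$
Grouping the edges according to their second, fourth, \dots, $(2s)$th vertices shows that $c_r\le 1$. In the other direction, the arguments of Alon~\cite{alon} and of Cioab\u{a}, K\"undgen and Verstra\"ete~\cite{ckv} give
\begin{equation}\label{lower}
c_r\ge 2\Big/\binom{2s}{s}.
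\end{equation}

For even $r\ge4$, Leader, Mili\'cevi\'c and Tan~\cite{lmt} showed that $c_r\le 14/15$, and Babu~\cite{babu} has lowered the constant for $r=4$ to $11/12$.

Odd values of $r$ have been harder. Leader and Tan~\cite{lt} showed that $c_r\to0$, and that $c_r<1$ for odd $r\ge295$. This threshold was reduced to $113$ by Babu and Vishwanathan~\cite{bv} and to $65$ by Babu~\cite{babu}, whose bound for large $r$ is of order $r(11/12)^{r/4}$. Note that \eqref{lower} is of order $\sqrt r\,2^{-r}$.

The difficulty disappears if we only ask for every edge to be covered an odd number of times. Writing $b_r(n)$ for the corresponding minimum, Leader and Tan~\cite{ltodd} showed that $b_3(n)=n/2$ for even $n$. Huang, Yang and Chen~\cite{hyc} then showed that $b_3(n+1)=b_2(n)$ for all $n$, and remarked that the analogue holds in every odd uniformity. No such passage from even to odd uniformity is known for partitions.

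We will show that for every odd $r=2s+1\ge7$ we have
\begin{equation}\label{upper}
c_r\le \frac{47}{48}\cdot\frac{2s}{\binom{2s-2}{s-1}} .
\end{equation}
Thus $c_7\le 47/48$ and $c_9\le 47/120$, and $c_r<1$ for all odd $r\ge 7$. Also, the ratio between \eqref{upper} and \eqref{lower} is less than $2r$. We do not determine $c_r$, and we are not able to decide whether $c_5<1$.

Let us explain why $r=7$ needs a new idea. If the vertices are split into many large clusters, then the edges that matter consist of a triple and $s-1$ pairs, and the triple may be based in any of $s$ clusters. In \cite{lt,bv,babu} the triples are decomposed in the standard way, and the saving is made on the pairs. If we treat the $s$ possible clusters one at a time, the best that we can hope for from this is $s\,c_{2s-2}$. Since $c_4\ge1/3$, for $r=7$ this is at least $1$, however well we can decompose $4$-graphs. So we have to save on the triples themselves.

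We make this saving in Section~\ref{sec:six}, allowing negative coefficients. Our use of the perfect matchings of $K_6$ is analogous to the use of the perfect matchings of $K_4$ in \cite{lmt,babu}. In Section~\ref{sec:weighted} we build a cover with integer weights. There we form one product from several and then cancel the cross terms, an idea that goes back to Pan's trilinear aggregation for matrix multiplication~\cite{pan}. In Section~\ref{sec:partition} we turn the weighted cover into a partition. The classification of edges by their intersections with clusters follows \cite{lt,babu}.

We call a complete $k$-partite $k$-graph a \emph{box}, and we allow its parts to be empty. We write $K_V^{(k)}$ for the complete $k$-graph on $V$, and $K_V$ for $K_V^{(2)}$. For hypergraphs $G$ and $H$ on disjoint vertex sets, $G\times H$ consists of the unions of an edge of $G$ and an edge of $H$. A product of boxes is a box. We will often use the facts that $f_k(n)\le n^{\lfloor k/2\rfloor}$, and that any graph on $n$ vertices can be partitioned into $n$ boxes.

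\section{Triples on six points}\label{sec:six}

In this section we prove the identity that is responsible for the factor $47/48$. We give each vertex a variable, and identify a hypergraph with the sum of the monomials of its edges. A complete $k$-graph is then the elementary symmetric polynomial $e_k$, and a box is a product of sums of disjoint sets of variables.

Since $f_3(6)=4$ and $f_2(13)=12$, the product $K_6^{(3)}\times K_{13}$ is a sum of $48$ boxes. If the last two factors are allowed to be arbitrary linear forms then we can do better. Write $w=(w_1,\dots,w_6)$.

\begin{lemma}\label{lem:47}
There are $3$-partite boxes $\beta_1,\dots,\beta_{47}$ in the variables $w$, and linear forms $A_i,B_i$ in $x_0,\dots,x_{12}$ with integer coefficients, such that
$$e_3(w)\,e_2(x_0,\dots,x_{12})=\sum_{i=1}^{47}\beta_iA_iB_i .$$
\end{lemma}

\begin{proof}
Partition $K_6$ into five perfect matchings. Let $P_i$ be the box whose parts are the three edges of the $i$th matching, and let $R_i$ consist of the triples that contain an edge of this matching. Then $R_i$ is a sum of three boxes. A triple contains three pairs, and these lie in different matchings. So, writing $e_3$ for $e_3(w)$, we have
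\begin{equation}\label{PR}
P_i+R_i=e_3\quad(1\le i\le5),\qquad R_1+\dots+R_5=3e_3 .
\end{equation}

Let $Q=x_1^2+x_1x_2+x_2^2$, and let
$$(\ell_1,\ell_2,\ell_3)=(x_1,\,x_2,\,x_1+x_2),\qquad (\ell_1',\ell_2',\ell_3')=(x_1+2x_2,\,2x_1+x_2,\,x_1-x_2).$$
Then $3\ell_i^2+\ell_i'^2=4Q$ for each $i$, and $\ell_1^2+\ell_2^2+\ell_3^2=2Q$. Put $Z=x_4^2+x_5^2+x_6^2$. We claim that
\begin{equation}\label{19}
\begin{split}
e_3\cdot(2Q+Z)={}&\sum_{i=1}^3\Big(P_i\,(3\ell_i^2+x_{i+3}^2)+R_i\,(x_{i+3}-\ell_i')(x_{i+3}+\ell_i')\Big)\\
&+(P_4+P_5)(3\ell_1^2+\ell_1'^2).
\end{split}
\end{equation}
Indeed, by \eqref{PR} the $i$th summand equals $e_3\cdot(3\ell_i^2+x_{i+3}^2)-4QR_i$, and the last term equals $4Q(2e_3-R_4-R_5)$. These add up to $e_3\cdot(6Q+Z)+4Q(2e_3-3e_3)$, as claimed. The right-hand side of \eqref{19} has $3(2+3)+4=19$ terms of the required kind.

Now consider the seven forms $n_0=x_1+x_2+x_3$ and $n_i=x_i+x_{i+6}$, for $1\le i\le 6$. Together with $x_0,x_1,x_2,x_4,x_5,x_6$ they are a basis for the integer linear forms. When all seven vanish we have $x_1+\dots+x_{12}=0$, and so
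$$e_2(x_0,\dots,x_{12})=-\tfrac12(x_1^2+\dots+x_{12}^2)=-(2Q+Z).$$
Hence $e_2(x_0,\dots,x_{12})=-(2Q+Z)+\sum_{i=0}^6 n_in_i'$ for some integer linear forms $n_i'$. Multiply this by $e_3$, which is a sum of four boxes, and use \eqref{19}. We obtain $19+4\cdot7=47$ terms.
\end{proof}

Lemma~\ref{lem:47} extends to larger vertex sets by means of the identities
\begin{align}
e_2(x_1,\dots,x_b)&=e_2(x_1,\dots,x_{13})+e_2(x_1+\dots+x_{13},x_{14},\dots,x_b),\label{split2}\\
e_3(w_1,\dots,w_a)&=e_3(w_1,\dots,w_5,w_6+\dots+w_a)+e_3(w_1+\dots+w_5,w_6,\dots,w_a).\label{split3}
\end{align}
Iterating \eqref{split3} partitions $K_a^{(3)}$ into $\lceil (a-2)/4\rceil$ blow-ups of $K_6^{(3)}$, where classes may be empty. Iterating \eqref{split2} gives the following.

\begin{corollary}\label{cor:47q}
Let $b=12q+1$. Then $e_3(w)\,e_2(x_1,\dots,x_b)=\sum_{i=1}^{47q}\beta_iA_iB_i$ for some boxes $\beta_i$ in the variables $w$ and some integer linear forms $A_i,B_i$ in $x_1,\dots,x_b$.\qed
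\end{corollary}

\section{Weighted covers}\label{sec:weighted}

In this section we solve a version of the problem in which boxes may overlap and have integer weights. Fix $u\ge2$, which will later be $s-1$, and put $\kappa=\frac12\binom{2u}{u}$.

Let $V_0,V_1,\dots,V_u$ be disjoint sets. A box is \emph{admissible} if it is the product of a $3$-partite box on $V_0$ and a box on $V_1\cup\dots\cup V_u$ with parts $L_1,\dots,L_{2u}$, where $L_j\subseteq V_j$ for $1\le j\le u$. Each of the parts $L_{u+1},\dots,L_{2u}$ may meet several of the $V_j$. A \emph{weighted cover} is a list of admissible boxes with nonzero integer weights in which every edge of
$$K_{V_0}^{(3)}\times K_{V_1}\times\dots\times K_{V_u}$$
receives total weight $1$. No condition is placed on other sets.

\begin{thm}\label{thm:weighted}
Let $\varepsilon>0$. For arbitrarily large $N$ there is a weighted cover with $|V_0|=N+1$ and $|V_1|=\dots=|V_u|=N$ that has at most $\big(\frac{47}{48\kappa}+\varepsilon\big)N^{u+1}$ boxes.
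\end{thm}

\begin{proof}
As $K_{N+1}^{(3)}$ splits into at most $(N+2)/4$ blow-ups of $K_6^{(3)}$, it is enough to find a weighted cover with $|V_0|=6$ that has at most $\big(\frac{47}{12\kappa}+\varepsilon\big)N^u$ boxes. We write $e_3$ for the polynomial of $K_{V_0}^{(3)}$. Choose a large $b=12q+1$ and then a large $K$. A further parameter $h$ will tend to infinity, and implied constants may depend on everything except $h$.

\emph{The vertex sets.} Let $\mathcal C$ be the family of $u$-subsets of $[2u]$ that contain $1$, so that $|\mathcal C|=\kappa$. Let $T=\mathcal C\times[K]$, and put $T_C=\{C\}\times[K]$ for $C\in\mathcal C$. Let $D=[u]^T$, and for $\tau\in T$ and $j\in[u]$ let
$$I_{\tau,j}=\{c\in D: c_\tau=j\}.$$
For each $\tau$, the sets $I_{\tau,1},\dots,I_{\tau,u}$ partition $D$ into equal parts. We take
$$V_j=\{(\tau,j,v,y):\tau\in T,\ v\in[b],\ y\in[h]^{I_{\tau,j}}\},$$
so that $N=\kappa Kb\,h^{|D|/u}$. The vertices with given $\tau,j,v$ form a \emph{class}.

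Let $G_{\tau,j}$ be the graph joining $(\tau,j,v,y)$ to $(\tau,j,v',y)$ for all $y$ and all $v\ne v'$, and let $G_j=\bigcup_\tau G_{\tau,j}$. The complement of $G_j$ is complete multipartite, with $N/b$ parts. So, considering the first factor in which an edge does not use $G_j$, we can partition $\prod_j K_{V_j}\setminus\prod_j G_j$ into $uN^u/b$ boxes. Also, if we view $T$ as a cyclic group then $T^u$ splits into translates of the diagonal. Hence $\prod_jG_j$ splits into $|T|^{u-1}$ copies of
$$H=\bigcup_{\tau\in T}G_{\tau,1}\times\dots\times G_{\tau,u},$$
each obtained from $H$ by permuting the vertices within each $V_j$.

Call a monomial \emph{regular} if it has degree $2$ in each of $V_1,\dots,V_u$. We will show that, ignoring monomials that are not regular, $e_3H$ is an integer combination of
\begin{equation}\label{count}
\big(47q\,b^{u-1}K+4\kappa b^u\big)h^{|D|}+O(h^{|D|-1})
\end{equation}
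admissible boxes. This will give a weighted cover with at most
$$\Big(\frac{47q}{\kappa b}+\frac4K+\frac{4u}{b}+o(1)\Big)N^u$$
boxes, as required.

\emph{Negligible terms.} Call a polynomial \emph{negligible} if its regular part is an integer combination of $O(h^{|D|-1})$ boxes, each having two parts in every $V_j$. Multiplying such a box by a box on $V_0$ gives an admissible box.

For $t\in[h]^D$ and $I\subseteq I_{\tau,j}$, let $x^I_{\tau,j,v}(t)$ be the sum of the variables of the vertices $(\tau,j,v,y)$ for which $y$ agrees with $t$ on $I$. When $I=I_{\tau,j}$ this is a single variable, which we denote by $x_{\tau,j,v}(t)$. We will use the following observation.
\begin{quote}
$(*)$ Take $2u$ such forms, from distinct classes and with sets $I_1,\dots,I_{2u}$. If some $c\in D$ lies in at most one of these sets, then the sum over $t$ of the product of the forms is negligible.
\end{quote}
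To see this, fix all coordinates of $t$ other than $t_c$. Summing over $t_c$ either replaces one factor by the sum of a larger subset of its class, or multiplies the product by $h$.

Now introduce a formal variable $X_{\tau,j,v}$ for each class, and write $X_{\tau,j}=(X_{\tau,j,v})_{v\in[b]}$. For a polynomial $F$ in these variables, let $\langle F\rangle$ be the result of substituting $x_{\tau,j,v}(t)$ for $X_{\tau,j,v}$ and summing over all $t\in[h]^D$. Thus
$$H=\Big\langle\sum_{\tau\in T}\prod_{j=1}^ue_2(X_{\tau,j})\Big\rangle .$$

Consider a product of $2u$ distinct formal variables, of which $n_{\tau,j}$ belong to $X_{\tau,j}$. Call it \emph{balanced} if $\sum_\tau n_{\tau,c_\tau}=2$ for every $c\in D$. The average of this sum over $c$ is always $2$. So if a monomial $F$ is not balanced then $\langle F\rangle$ is negligible, by $(*)$. On the other hand, by changing one coordinate of $c$ we see that in a balanced monomial $n_{\tau,j}$ does not depend on $j$. Hence a monomial is balanced if and only if there are $\tau,\sigma\in T$, possibly equal, such that for every $j$ it has one factor from $X_{\tau,j}$ and another from $X_{\sigma,j}$.

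\emph{The main terms.} For $C\in\mathcal C$, let
$$M_C=\prod_{j=1}^u e_2\Big(\sum_{\tau\in T_C}X_{\tau,j}\Big),$$
where the inner sum is a sum of vectors. This is a sum of at most $b^u$ boxes, so $e_3\langle M_C\rangle$ is a sum of at most $4b^uh^{|D|}$ admissible boxes. Put $E(X,X')=\sum_{v\ne v'}X_vX'_{v'}$. The balanced part of $M_C$ is
\begin{equation}\label{main}
\sum_{\tau\in T_C}\prod_{j=1}^ue_2(X_{\tau,j})+F_C,\qquad\text{where}\quad F_C=\sum_{\substack{\{\tau,\sigma\}\subseteq T_C\\ \tau\neq\sigma}}\ \prod_{j=1}^uE(X_{\tau,j},X_{\sigma,j}).
\end{equation}
So our task is to cancel the cross terms $F_C$.

\emph{The cross terms.} Polarising the identity of Corollary~\ref{cor:47q} gives
$$e_3\,E(X,X')=\sum_{i=1}^{47q}\beta_i\big(A_i(X)B_i(X')+A_i(X')B_i(X)\big).$$
We use this for the factor $j=1$ of $F_C$. For the other factors we write $E(X,X')=\sum_vX_v\big(\sum_{v'\ne v}X'_{v'}\big)$. As $E$ is symmetric, we obtain
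\begin{equation}\label{cross}
e_3F_C=\sum_\alpha\beta_\alpha\sum_{\tau\in T_C}\ \sum_{\sigma\in T_C\setminus\{\tau\}}\ \prod_{j=1}^uA_{\alpha,j}(X_{\tau,j})B_{\alpha,j}(X_{\sigma,j}).
\end{equation}
Here $\alpha$ takes $47q\,b^{u-1}$ values, each $\beta_\alpha$ is a box on $V_0$, and the $A_{\alpha,j}$ and $B_{\alpha,j}$ are integer linear forms. None of these depends on $C$ or $K$.

We now show that one product can serve all $\kappa$ values of $C$ at once. For each $C$ choose a map $\chi_C:[2u]\to[u]$ that is the identity on $[u]$ and is bijective both on $C$ and on its complement. (To do this, send $C\setminus[u]$ onto $[u]\setminus C$, and send the remaining elements of $[2u]\setminus[u]$ onto $C\cap[u]$.) Given $\alpha$ and $k\in[K]$, let $\tau_C=(C,k)$. For $p\in[2u]$ define
$$l_p=\sum_{C\ni p}A_{\alpha,\chi_C(p)}\big(X_{\tau_C,\chi_C(p)}\big)+\sum_{C\not\ni p}\ \sum_{\sigma\in T_C\setminus\{\tau_C\}}B_{\alpha,\chi_C(p)}\big(X_{\sigma,\chi_C(p)}\big),$$
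and let $\Pi_{\alpha,k}=l_1l_2\cdots l_{2u}$.

Each vector $X_{\tau,j}$ is used in just one of the $l_p$. For $\tau=\tau_C$ the vectors $X_{\tau,1},\dots,X_{\tau,u}$ occupy the positions in $C$, and for any other $\tau\in T_C$ they occupy the positions outside $C$. A balanced monomial of $\Pi_{\alpha,k}$ needs two elements of $T$ that occupy complementary sets of positions. Since all members of $\mathcal C$ contain $1$, these must be $\tau_C$ and some $\sigma\in T_C\setminus\{\tau_C\}$, for the same $C$. So the balanced part of $\Pi_{\alpha,k}$ is
$$\sum_{C\in\mathcal C}\ \sum_{\sigma\in T_C\setminus\{\tau_C\}}\ \prod_{j=1}^uA_{\alpha,j}(X_{\tau_C,j})B_{\alpha,j}(X_{\sigma,j}).$$
Comparing this with \eqref{main} and \eqref{cross}, we find that
\begin{equation}\label{combine}
e_3H=e_3\sum_{C}\langle M_C\rangle-\sum_{\alpha,k}\beta_\alpha\langle\Pi_{\alpha,k}\rangle+\Delta,
\end{equation}
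where $\Delta$ is a sum of $O(1)$ negligible polynomials, each multiplied by a box on $V_0$.

\emph{The coefficients.} It remains to make the coefficients of the forms $l_p$ equal to $0$ or $1$. For $R\subseteq I_{\tau,j}$, let $z^R_{\tau,j,v}(t)$ be the sum of the variables of the vertices $(\tau,j,v,y)$ for which $y$ differs from $t$ in exactly the coordinates in $R$. By inclusion-exclusion, $z^R_{\tau,j,v}(t)$ equals $(-1)^{|R|}x_{\tau,j,v}(t)$ plus an integer combination of forms $x^I_{\tau,j,v}(t)$ with $I\subsetneq I_{\tau,j}$.

In each factor of $\langle\Pi_{\alpha,k}\rangle$, replace each term $\lambda x_{\tau,j,v}(t)$ by the sum of $z^R_{\tau,j,v}(t)$ over $|\lambda|$ distinct sets $R$, chosen independently of $t$, for which $(-1)^{|R|}$ is the sign of $\lambda$. There are enough such sets, as $K$ is large. In every new product that this creates, the sets $I_1,\dots,I_{2u}$ have total size less than $2|D|$. So the change is negligible, by $(*)$.

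For each $t$, the $2u$ factors are now sums of disjoint sets of variables. For $j\le u$ the $j$th set lies in $V_j$, because $\chi_C(j)=j$. So each $\beta_\alpha\langle\Pi_{\alpha,k}\rangle$ has been replaced by a sum of $h^{|D|}$ admissible boxes, and \eqref{combine} gives \eqref{count}.
\end{proof}

\section{Partitions of complete hypergraphs}\label{sec:partition}

In this section we prove \eqref{upper}. We will replace each vertex of the weighted cover by a copy of a large grid $[m]^d$, and use the grid to keep the boxes disjoint. For $y,z\in[m]^d$, write $\delta(y,z)$ for the set of coordinates in which $y$ and $z$ differ. A weight will be recorded by the parities of such sets. Two lemmas deal with the edges that are left over.

\begin{lemma}\label{lem:invariant}
Fix $N$, $d$ and $k$. Let $H$ be a $k$-graph on $[N]\times[m]^d$ that is invariant under permuting the values $1,\dots,m$ in any one of the $d$ grid coordinates. Then $H$ can be partitioned into $O(m^{d\lfloor k/2\rfloor})$ boxes.
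\end{lemma}

\begin{proof}
List the vertices of a $k$-set lexicographically, as $(v_1,y^1),\dots,(v_k,y^k)$. Its \emph{shape} consists of $v_1,\dots,v_k$ together with the relative order, including ties, of $y^1_c,\dots,y^k_c$ for each $c\in[d]$. There are $O(1)$ shapes, and $H$ contains either all or none of the sets of a given shape.

Fix a shape. For each $c$, fix also the second, fourth, \dots\ terms of the list $y^1_c,\dots,y^k_c$ when it is sorted into non-decreasing order. There are at most $m^{d\lfloor k/2\rfloor}$ ways to do this. Any value that is repeated in such a list has now been fixed, and so has at least one of any two consecutive terms. Hence each $y^i_c$ is either prescribed or is free to range over a prescribed interval, independently of the others. The resulting $k$-tuples thus form a Cartesian product. If it is nonempty then its factors are disjoint, since each of its tuples has distinct entries, and so it is a box.
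\end{proof}

Let $d=2d_0$, where $d_0\ge3$, and let $\mathcal P$ be the family of all subsets of $[d]$ other than $\{1\}$. A tuple in $\mathcal P^u$ is \emph{even} or \emph{odd} according to the total size of its entries. Two tuples are \emph{adjacent} if one is obtained from the other by adding one element to one entry.

\begin{lemma}\label{lem:pairs}
Let $\mathcal X\subseteq\mathcal P^u$ consist of at most $d_0$ tuples, all of whose entries are nonempty subsets of $\{3,\dots,d_0\}$. Suppose that $\mathcal X$ has exactly one more even tuple than odd tuples. Then $\mathcal P^u\setminus\mathcal X$ can be partitioned into adjacent pairs.
\end{lemma}

\begin{proof}
For a tuple $\mathbf S$ other than $(\emptyset,\dots,\emptyset)$, let $\mathbf S^*$ be obtained by adding $1$ to, or removing $1$ from, its first nonempty entry. This splits these tuples into adjacent pairs, and we modify this pairing.

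Pair $(\emptyset,\dots,\emptyset)$ with the odd tuple $\mathbf O=(\{2\},\emptyset,\dots,\emptyset)$. Split $\mathcal X\cup\{\mathbf O\}$ into couples of opposite parity, and give each couple its own element $c\in\{d_0+1,\dots,d\}$. Join the two tuples of a couple by a path $\mathbf S_0,\dots,\mathbf S_\ell$ as follows: add $c$ to the first entry, make the necessary changes within $\{2,\dots,d_0\}$ one at a time, and then remove $c$. These paths are disjoint and have odd length. Every tuple on them has a nonempty first entry and avoids the element $1$. For each path, replace the pairs $\{\mathbf S_i,\mathbf S_i^*\}$, $0\le i\le\ell$, by
$$\{\mathbf S_0^*,\mathbf S_1^*\},\ \{\mathbf S_2^*,\mathbf S_3^*\},\ \dots,\ \{\mathbf S_{\ell-1}^*,\mathbf S_\ell^*\}\quad\text{and}\quad\{\mathbf S_1,\mathbf S_2\},\ \dots,\ \{\mathbf S_{\ell-2},\mathbf S_{\ell-1}\}.$$
This frees exactly the tuples of $\mathcal X\cup\{\mathbf O\}$.
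\end{proof}

\begin{thm}\label{thm:main}
Let $r=2s+1\ge7$. Then
$$f_r(n)\le\bigg(\frac{47}{48}\cdot\frac{2s}{\binom{2s-2}{s-1}}+o(1)\bigg)\binom ns .$$
\end{thm}

\begin{proof}
Put $u=s-1$, so that the constant we want is $47s/(48\kappa)$. Let $\varepsilon>0$, and fix a weighted cover given by Theorem~\ref{thm:weighted}, with $N\ge1/\varepsilon$. Index its boxes by $g$. The $g$th box has weight $\omega_g$, and is the product of a box $\beta_g$ on $V_0$ and a box with parts $L_{g,1},\dots,L_{g,2u}$. Identify $V_0$ with $[N]\cup\{\infty\}$, and each other $V_j$ with a copy of $[N]$.

Fix $M\ge\max(s,1/\varepsilon)$. We will choose $d$ in terms of these data, and then let $m\to\infty$. Our vertex set is the union of $M$ \emph{clusters} $W_1,\dots,W_M$, each a copy of $[N]\times[m]^d$. Write $\nu=Nm^d$ for the size of a cluster. The \emph{base} of a vertex $(v,y)$ is $v$, and a \emph{fibre} is a set $[N]\times\{y\}$ within one cluster.

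\emph{Classifying the edges.} An $r$-set is \emph{principal} if it has at least two vertices in each of $s$ clusters. It is \emph{scattered} if it has odd intersection with at least three clusters. Otherwise it is \emph{concentrated}.

A concentrated set has at least two vertices in each of at most $s-1$ clusters, and has at most one other vertex. There are $O_r(M^{s-1})$ ways to choose these clusters and the sizes of the intersections with them. For each choice, the sets form a product of complete hypergraphs, in which the extra vertex (if any) ranges over all the other clusters. This product can be partitioned into $\nu^s$ boxes. So the concentrated sets need $O_r(M^{s-1})\nu^s$ boxes.

A \emph{frame} is a pair $\pi=(i,J)$, where $i\in[M]$ and $J$ is a $u$-subset of $[M]\setminus\{i\}$. There are $s\binom Ms$ frames. Let $Z_\pi$ be the union of the clusters with index outside $J\cup\{i\}$ if $i<\min J$, and let $Z_\pi$ be empty otherwise. Let $U_\pi$ consist of the triples in $W_i\cup Z_\pi$ that have at least two vertices in $W_i$. The principal sets are partitioned by the hypergraphs
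$$U_\pi\times\prod_{j\in J}K_{W_j}.$$

Next we trim these hypergraphs a little. Let $U'_\pi$ consist of the triples of $U_\pi$ that have two vertices in a common fibre. It is the disjoint union of $m^d$ blow-ups of $K_{V_0}^{(3)}$, one for each $y_0\in[m]^d$. In the \emph{$y_0$-blow-up}, each $v\in[N]$ becomes the vertex $(v,y_0)$ of $W_i$, and $\infty$ becomes the rest of $W_i\cup Z_\pi$. So $U_\pi'$ can be partitioned into $\nu$ boxes. The remainder $U_\pi\setminus U'_\pi$ is a blow-up of a complete $3$-graph on at most $m^d+1$ vertices, and so it can be partitioned into $\nu/N$ boxes.

Let $\Gamma_j$ be the graph on $W_j$ that joins $(v,y)$ to $(v',y')$ when $v\ne v'$ and $\delta(y,y')\ne\{1\}$. Its complement consists of the pairs with $\delta(y,y')=\{1\}$, which need at most $m^d$ boxes, and the pairs with $v=v'$ and $\delta(y,y')\not\subseteq\{1\}$, which need at most $Nm^{d-1}$ boxes. Put
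$$\mathcal R_\pi=U'_\pi\times\prod_{j\in J}\Gamma_j .$$
It follows that the principal sets that belong to $\pi$ but are not in $\mathcal R_\pi$ can be partitioned into
\begin{equation}\label{trim}
\Big(\frac1N+\frac uN+\frac um\Big)\nu^s
\end{equation}
boxes.

\emph{Lifting the weighted cover.} For each frame $\pi$, each $g$ and each $p\in\{u+1,\dots,2u\}$, choose a family $\mathcal S_{\pi,g,p}$ of sets as follows. For $p=u+1$ it consists of $|\omega_g|$ sets, which have size $2$ if $\omega_g>0$ and size $1$ if $\omega_g<0$. For $p>u+1$ it consists of one set of size $2$. We take all of these sets, over all $\pi$, $g$ and $p$, to be pairwise disjoint subsets of $\{3,\dots,d_0\}$ for a suitable $d_0$, and we put $d=2d_0$.

Fix $\pi=(i,J)$, and to ease the notation rename the clusters indexed by $J$ as $W^1,\dots,W^u$. For each $g$ and each $y_0,y_1,\dots,y_u\in[m]^d$ we define a \emph{lifted box}. Its first three parts are those of the $y_0$-blow-up of $\beta_g$. Its other parts are
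\begin{align*}
&\{(v,y_j)\in W^j: v\in L_{g,j}\} &&(1\le j\le u),\\
&\bigcup_{j=1}^u\{(v,z)\in W^j: v\in L_{g,p}\cap V_j,\ \delta(z,y_j)\in\mathcal S_{\pi,g,p}\} &&(u<p\le2u).
\end{align*}
These parts are disjoint, because the sets $L_{g,p}$ are. The number of lifted boxes for $\pi$ is at most
\begin{equation}\label{lifted}
\Big(\frac{47}{48\kappa}+\varepsilon\Big)N^{u+1}m^{d(u+1)}=\Big(\frac{47}{48\kappa}+\varepsilon\Big)\nu^s .
\end{equation}

We claim that the lifted boxes, taken over all frames, are edge-disjoint. Let $e$ be an edge of one of them. For two vertices $(v,z)$ and $(v',z')$ of $e$ in the same cluster $W^j$, the set $\delta(z,z')$ is one of the sets chosen for $\pi$ and $g$, or is the union of two of them. In particular it is nonempty. Hence exactly one fibre contains more than one vertex of $e$, and so $e$ determines $i$ and $y_0$. Now $e$ has two vertices in a common cluster other than $W_i$, and any such cluster is one of the $W^j$. Since the chosen sets are disjoint, these two vertices determine $\pi$ and $g$. Finally, $(v,y_j)$ is the only vertex of $e$ in $W^j$ whose base $v$ lies in $L_{g,j}$, so $e$ determines $y_j$. This proves the claim.

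The edge $e$ has $2u$ vertices in $W^1\cup\dots\cup W^u$, with at least one in each $W^j$. If it has two in each, then $e\in\mathcal R_\pi$. If not, then it has odd intersection with at least two of the $W^j$, and also with one further cluster, so it is scattered. It remains to partition the scattered sets, and the sets in each $\mathcal R_\pi$, that lie in no lifted box.

\emph{The uncovered scattered sets.} Consider the group that permutes the values in each grid coordinate of each cluster independently. The union of the lifted boxes is invariant under this group. So the uncovered scattered sets form a union of $O(1)$ orbits, and each orbit is a product of hypergraphs on single clusters to which Lemma~\ref{lem:invariant} applies. The uniformities of these factors sum to $2s+1$, and at least three of them are odd. Hence $O(m^{d(s-1)})=o(\nu^s)$ boxes suffice.

\emph{The uncovered sets in $\mathcal R_\pi$.} Fix $y_0$, and fix an edge
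$$e^*=\theta\cup\{v_1,v_1'\}\cup\dots\cup\{v_u,v_u'\}$$
of $K_{V_0}^{(3)}\times K_{V_1}\times\dots\times K_{V_u}$, where $\theta$ is a triple in $V_0$. For $\mathbf S=(S_1,\dots,S_u)\in\mathcal P^u$, the \emph{cell} of $\mathbf S$ is the product of the $y_0$-blow-up of $\theta$, which is a box, with the $u$ bipartite graphs
$$\big\{\{(v_j,z),(v_j',z')\}\subseteq W^j:\delta(z,z')=S_j\big\}.$$
As $y_0$, $e^*$ and $\mathbf S$ vary, the cells partition $\mathcal R_\pi$.

The lifted boxes for $\pi$ and $g$ meet the cells of $e^*$ only if $e^*$ is an edge of the $g$th box of the weighted cover. In that case, for each $j$ one of $v_j,v_j'$ lies in $L_{g,j}$ and the other lies in some $L_{g,p(j)}$, where $p(1),\dots,p(u)$ is a permutation of $u+1,\dots,2u$. These lifted boxes then cover exactly the cells of the tuples in
$$\mathcal S_{\pi,g,p(1)}\times\dots\times\mathcal S_{\pi,g,p(u)},$$
and miss the other cells of $y_0$ and $e^*$. There are $|\omega_g|$ such tuples. They are all even if $\omega_g>0$ and all odd if $\omega_g<0$, and different values of $g$ give different tuples.

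Since $e^*$ has total weight $1$, the set $\mathcal X$ of covered tuples has exactly one more even tuple than odd tuples. Also $|\mathcal X|\le\sum_g|\omega_g|\le d_0$. So by Lemma~\ref{lem:pairs}, the uncovered cells can be grouped into pairs whose tuples are adjacent.

Suppose that two such tuples differ in the element $c$ of their $j$th entry. Then the union of their cells is again a product, and its $j$th bipartite graph places no condition on $z_c$ or $z_c'$. This graph can be partitioned into $m^{d-1}$ boxes, by fixing the other coordinates of $z$. Each of the other $u-1$ graphs can be partitioned into $m^d$ boxes. There are $m^d$ choices for $y_0$, and $O(1)$ choices for $e^*$ and the pair of tuples. So the uncovered part of $\mathcal R_\pi$ needs only $O(m^{ds-1})=o(\nu^s)$ boxes.

\emph{The total.} Adding up, and using \eqref{trim} and \eqref{lifted}, we have
$$f_r(M\nu)\le s\binom Ms\Big(\frac{47}{48\kappa}+\varepsilon+\frac sN\Big)\nu^s+O_r(M^{s-1})\nu^s+o(\nu^s).$$
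As $M,N\ge1/\varepsilon$, this gives
$$f_r(n)\le\Big(\frac{47s}{48\kappa}+O_r(\varepsilon)+o(1)\Big)\binom ns$$
for $n=MNm^d$. The ratio of consecutive such values of $n$ tends to $1$, and $f_r$ is increasing, so the same bound holds for all $n$. Since $\varepsilon$ was arbitrary, the proof is complete.
\end{proof}

The quantity $2s/\binom{2s-2}{s-1}$ equals $1$ when $s=3$, and it decreases with $s$. Its ratio to the lower bound \eqref{lower} is $4s-2$. Together with the result of \cite{lmt} for even $r$, we may therefore summarise as follows.

\begin{corollary}
We have $c_r<1$ for every $r\ge4$, except possibly for $r=5$. Moreover, for odd $r=2s+1\ge7$ we have
$$\frac{2}{\binom{2s}{s}}\le c_r<2r\cdot\frac{2}{\binom{2s}{s}},$$
and in particular $c_r=2^{-r+O(\log r)}$.\qed
\end{corollary}

Is $c_5<1$? Our method handles the $s$ possible locations of the triple separately, and for $r=5$ this costs a factor of $2$, which is far more than Lemma~\ref{lem:47} saves. To treat both locations with the same boxes we would seem to need a version of Lemma~\ref{lem:47} in which both factors are complete $3$-graphs, and we have not found one. The same loss accounts for the gap of order $r$ between the bounds above. It would be interesting to know whether, for odd $r$, the ratio of $c_r$ to the lower bound \eqref{lower} is bounded.

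\begin{thebibliography}{99}

\bibitem{alon} N. Alon, Decomposition of the complete $r$-graph into complete $r$-partite $r$-graphs, \emph{Graphs Combin.} \textbf{2} (1986), 95--100.

\bibitem{babu} A. Babu, New bounds on the Graham--Pollak theorem for hypergraphs, arXiv:2607.15658.

\bibitem{bv} A. Babu and S. Vishwanathan, Bounds for the Graham--Pollak theorem for hypergraphs, \emph{Discrete Math.} \textbf{342} (2019), 3177--3181.

\bibitem{ckv} S. M. Cioab\u{a}, A. K\"undgen and J. Verstra\"ete, On decompositions of complete hypergraphs, \emph{J. Combin. Theory Ser. A} \textbf{116} (2009), 1232--1234.

\bibitem{graham} R. L. Graham and H. O. Pollak, On the addressing problem for loop switching, \emph{Bell System Tech. J.} \textbf{50} (1971), 2495--2519.

\bibitem{hyc} T. Huang, J. Yang and Y. Chen, Odd covers for complete graphs and complete 3-graphs, arXiv:2607.07448.

\bibitem{lmt} I. Leader, L. Mili\'cevi\'c and T. S. Tan, Decomposing the complete $r$-graph, \emph{J. Combin. Theory Ser. A} \textbf{154} (2018), 21--31.

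\bibitem{lt} I. Leader and T. S. Tan, Improved bounds for the Graham--Pollak problem for hypergraphs, \emph{Electron. J. Combin.} \textbf{25} (2018), Paper 1.4.

\bibitem{ltodd} I. Leader and T. S. Tan, Odd covers of complete graphs and hypergraphs, arXiv:2408.05053.

\bibitem{pan} V. Pan, How can we speed up matrix multiplication?, \emph{SIAM Review} \textbf{26} (1984), 393--415.

\end{thebibliography}

\end{document}
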